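\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\ee{\mathbf e}
\newcommand\eps{\varepsilon}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\OO{\mathcal O}
\newcommand\MM{\mathcal M}
\newcommand\SSS{\mathcal S}
\newcommand\LL{\mathcal L}
\newcommand\UU{\mathcal U}
\newcommand\Ent{\mathcal E}
\newcommand\vol{\operatorname{vol}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\rt{\operatorname{root}}
\newcommand\dv{\operatorname{div}}
\newcommand\down{{\downarrow}}
\newcommand\up{{\uparrow}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
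\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The Poisson causal set]{The Poisson causal set has empty boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Poisson process in the future cone of Minkowski space, ordered by causality,
is the basic discrete model of flat space-time. Brightwell and Luczak asked
whether such a causal set can be grown one point at a time in an
order-invariant way, that is, whether the graph of its finite down-sets carries
a central measure. We prove that almost surely it cannot, in every dimension
$d\ge2$. Moreover, no sequential growth rule obeying discrete general
covariance produces this causal set. The same holds for the coordinatewise
order in the orthant.

The proof carries the Young bouquet of Borodin and Olshanski over to causal
sets. Once the grading is continuous, linear extensions have scaling limits,
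and these are supersolutions of a Lorentz-invariant elliptic equation. The
strong maximum principle and a mass transport along jeu de taquin paths then
force the first-born point to escape to infinity.

As an application, we show that the number of linear extensions of a random
$d$-dimensional order has a limiting exponential growth constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

Sections \ref{sect1.1}--\ref{sect1.3} explain where the problem comes from. The
reader who wants only the results can turn to Section \ref{sect1.4}.

\subsection{Causal sets and sequential growth}\label{sect1.1}

A \emph{causal set} is a countably infinite poset in which every element has
finitely many elements below it. Bombelli, Lee, Meyer, and Sorkin \cite{BLMS87}
proposed locally finite posets as discrete models of space-time. A Lorentzian
manifold is represented in their theory by the points of a Poisson process with
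the causal order. Randomness is essential here, since a lattice would break the
Lorentz symmetry.

Rideout and Sorkin \cite{RS00} looked for a dynamics in which a causal set is
born one element at a time. Their two main axioms are \emph{discrete general
covariance}, which says that the order of births carries no information, and a
locality condition called Bell causality. The processes obeying both axioms can
be listed. Brightwell and Georgiou \cite{BG10} proved that their continuum
limits are semiorders, so that none of them resembles Minkowski space.

\subsection{Order-invariant measures}

Brightwell and Luczak \cite{BL11}, \cite{BL12} studied the first axiom by
itself, under the name of \emph{order-invariance}. An order-invariant measure
on a fixed causal set $P$ is a random way of listing elements of $P$ from the
bottom up such that, given the set of the first $n$ elements, all its linear
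extensions are equally likely. In the language of Vershik and Kerov
\cite{VK81}, this is a central measure on the graph of finite down-sets of $P$.
The extreme central measures form the \emph{boundary} of the graph.

It is proved in \cite{BL12} that an order-invariant measure exists if $P$ has
no infinite antichain, and the existence problem is solved there for
downward-branching trees. The question that motivated that work was left open:
is order-invariance alone already an obstacle to producing space-time? Its
concrete form (see the open problems in \cite{BL12} and the survey \cite{BL16})
is whether the Poisson process in the quadrant, which is the future cone of
two-dimensional Minkowski space, carries an order-invariant measure.

\subsection{The grid and the Poisson process}\label{sect1.3}

For the grid $\N^2$ the graph of finite down-sets is the Young graph, and its
boundary is the infinite-dimensional Thoma simplex \cite{Tho64}, \cite{VK81}.
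Large squares in the grid and in the Poisson quadrant have the same continuum
limit, and their heights and widths have the same orders of growth. So an
obstacle cannot come from these features, nor from general theorems on linear
extensions of wide posets, such as the recent ones of \cite{AK25} and
\cite{Ai26}.

What distinguishes the Poisson process is its invariance under boosts.
Bombelli, Henson, and Sorkin \cite{BHS09} observed that one cannot assign a
direction to a Poisson configuration equivariantly. Their argument rules out a
\emph{canonical} order-invariant measure. It does not rule out a family of such
measures permuted by the boosts.

\subsection{The boundary is empty}\label{sect1.4}

Let $d\ge2$, and let $P$ be the Poisson process either in the future cone of
$d$-dimensional Minkowski space or in the orthant of $\R^d$. Our main result
(Theorem \ref{thm:main}) is that almost surely, for every minimal element $m$
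of $P$,
$$
\lim_{n\to\infty}\ \sup_{D}\
\Prob\bigl(\text{a uniform linear extension of $D$ begins with $m$}\bigr)=0,
$$
where $D$ ranges over \emph{all} down-sets of $P$ with $n$ elements. This has
two consequences (Corollary \ref{cor:main}).

(a) Almost surely $P$ carries no order-invariant measure, not even one that
lists only a part of $P$. For $d=2$ this answers the question about the
quadrant.

(b) No generally covariant growth process, with or without Bell causality,
produces the Poisson causal set with positive probability.

The proof gives no rate of convergence. It concerns the full cone; for
spatially compact space-times the answer is different (Remark \ref{rem:torus}).

\subsection{The role of the bouquet}

To compare the Young graph with the Gelfand--Tsetlin graph, Borodin and
Olshanski \cite{BO13} replaced its discrete grading by a continuous one and
called the result the \emph{Young bouquet}. Paths in the bouquet are tableaux
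filled with real numbers, centrality becomes uniformity with respect to
Lebesgue measure, and the levels can be dilated. Their construction makes sense
for any causal set, and we use it in three ways.

(a) Real tableaux are closed under pointwise maximum and minimum. As a result,
the \emph{rate} at which $m$ is born is monotone in the down-set $D$, although
the probability of being born first is not. This allows us to bound all
down-sets at once by one boost-invariant down-set (Sections \ref{sect2} and
\ref{sect3}).

(b) The bouquet of $P$ has a scaling limit. Random real tableaux degenerate to
supersolutions of an explicit elliptic equation (Theorem \ref{thm:limit}).

(c) Dilations of the levels combine with dilations of the cone into a symmetry
of the limit. The boost-invariant solution fixed by this symmetry has sublevel
sets of infinite volume. By the strong maximum principle, the early part of any
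tableau must therefore spread out along the boundary of the cone (Theorem
\ref{thm:apex}).

\subsection{An application}

Brightwell \cite{Br92} determined the number of linear extensions of the random
$d$-dimensional order on $n$ points up to a factor exponential in $n$; see also
\cite{BBS99}. The estimates needed for (b) yield a variational formula, which
shows that the $n$th root of this number, divided by $n^{1-1/d}$, converges to
a constant (Theorem \ref{thm:count}).

\subsection{Other sources of the method}

Real tableaux of a fixed shape form Stanley's order polytope \cite{St86}. The
use of lattice inequalities for linear extensions follows Shepp \cite{Sh82} and
Fishburn \cite{Fi84}. We also use Sch\"utzenberger's promotion (see
\cite{St09}) and the mass transport principle in the form of Benjamini and
Schramm \cite{BS01}. Section \ref{sect4} follows the pattern of the variational
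principles for tilings \cite{CKP01} and for standard tableaux \cite{MPT22}. The
idea that area-preserving symmetries determine a local functional up to a
constant is familiar from longest increasing subsequences, see \cite{DZ95}.

\section{Causal sets and their bouquets}\label{sect2}

\subsection{The graph of stems}

Let $P$ be a causal set. We write $\down z=\{y:y\le z\}$ and
$\up z=\{y:y\ge z\}$. A finite down-set of $P$ is called a \emph{stem}. For a
finite poset $A$, let $\dim A$ be the number of its linear extensions, and put
$$
f(A)=\dim A/|A|!\,.
$$

The stems, graded by cardinality, form a graph whose edges correspond to adding
one element. An infinite path in it is a sequence $z_1,z_2,\dots$ of distinct
elements such that every $\{z_1,\dots,z_n\}$ is a stem. The sequence need not
exhaust $P$.

\begin{definition}
A probability measure on infinite paths is \emph{order-invariant} if, for every
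$n$, conditionally on $\{z_1,\dots,z_n\}=D$, the sequence $z_1,\dots,z_n$ is a
uniform linear extension of $D$.
\end{definition}

The letter $m$ always denotes a minimal element of $P$. Let $p_D(m)$ be the
probability that a uniform linear extension of a stem $D$ begins with $m$; it
is $0$ if $m\notin D$. If $D'$ is the set of the first $k\ge1$ elements of that
extension, then
\begin{equation}\label{eq:harm}
p_D(m)=\E\,p_{D'}(m).
\end{equation}
Hence the quantity
$$
s_n(m)=\sup\{p_D(m): D\text{ is a stem},\ |D|=n\}
$$
is nonincreasing in $n$.

\subsection{The bouquet}

Following \cite{BO13}, we define the \emph{bouquet} of $P$ as the set of pairs
$(D,t)$, where $D$ is a stem and the level $t$ is a positive real number. For
$t<t'$ and $D\subseteq D'$, the links between the levels are
$$
\La^{t'}_t(D',D)=\Bigl(\frac t{t'}\Bigr)^{|D|}
\Bigl(1-\frac t{t'}\Bigr)^{|D'\setminus D|}\,
\frac{f(D)f(D'\setminus D)}{f(D')}\,.
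$$
For $P=\N^2$ these are the links of the Young bouquet. They depend on the
levels only through $t/t'$, so we normalize the top level to $1$.

A \emph{tableau} on a finite poset $A$ is an order-preserving map $T:A\to\R$.
The tableaux with values in $[0,1]$ form a polytope $\OO(A)$ of volume $f(A)$.
We write $\Prob_D$ and $\E_D$ for the uniform distribution on $\OO(D)$. To
sample from it, one places $|D|$ independent uniform numbers in increasing
order along an independent uniform linear extension. Put
$$
D_t=\{z\in D:T(z)\le t\}.
$$
Then $(D_t,t)$ is a random path in the bouquet ending at $(D,1)$. The stem
$D_t$ has law $\La^1_t(D,\,\cdot\,)$, and $|D_t|$ is binomial with parameters
$|D|$ and $t$.

We will use the continuous form of the Ahlswede--Daykin \emph{four functions
theorem} \cite{KR80}: if nonnegative Borel functions on $\R^k$ satisfy
$F_1(x)F_2(y)\le F_3(x\vee y)F_4(x\wedge y)$ for all $x,y$, then
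\begin{equation}\label{eq:AD}
\int F_1\int F_2\le\int F_3\int F_4.
\end{equation}
Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

\subsection{Birth rates}

The \emph{birth rate} of $m$ in a stem $D$ is $\rho_D(m)=|D|\,p_D(m)$. For
$m\in D$ we have
\begin{equation}\label{eq:rate}
\rho_D(m)=\frac{f(D\setminus m)}{f(D)}
=\lim_{t\to+0}\frac{\Prob_D(T(m)\le t)}{t}\,.
\end{equation}
Conditioning on $|D_t|$ and using \eqref{eq:harm}, we get
\begin{equation}\label{eq:mart}
\E_D\,\rho_{D_t}(m)=t\,\rho_D(m),\qquad 0<t<1.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $D\subseteq D'$ be stems. The restriction to $D$ of a uniform element of
$\OO(D')$ is stochastically smaller than a uniform element of $\OO(D)$. In
particular, $\rho_D(m)\le\rho_{D'}(m)$.
\end{lemma}

\begin{proof}
Fix the coordinates in $D'\setminus D$, and let $\OO'\subseteq\OO(D)$ be the
corresponding section of $\OO(D')$. If $x\in\OO'$ and $y\in\OO(D)$, then
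$x\vee y\in\OO(D)$. Also $x\wedge y\in\OO'$, because $D$ is a down-set. For a
nondecreasing Borel function $F\ge0$, inequality \eqref{eq:AD} gives
$$
\vol\OO(D)\int_{\OO'}F\le\vol\OO'\int_{\OO(D)}F.
$$
Integration over the fixed coordinates proves the first claim. The second one
follows from \eqref{eq:rate}.
\end{proof}

Let $T$ be a tableau with distinct values. Starting from $z$, pass repeatedly
to the element with the largest value of $T$ among those strictly below the
current one. The walk stops at a minimal element, denoted by $\rt(z)$. It
depends only on the relative order of the values of $T$ on $\down z$.

\begin{lemma}\label{lem:root}
For every stem $D$,
$$
\rho_D(m)=\sum_{z\in D}\Prob_D(\rt(z)=m).
$$
\end{lemma}

\begin{proof}
View linear extensions as labelings by $1,\dots,|D|$, and fix $k$. Let
$y_0>y_1>\dots>y_l$ be the walk from the element labeled $k$. Erase the label
$k$, move the label of $y_{i+1}$ to $y_i$ for each $i<l$, give $y_l$ the label
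$0$, and then add $1$ to all labels less than $k$. This is the inverse of
promotion on the first $k$ labels, so it is a bijection of the set of linear
extensions \cite{St09}. The new extension begins with $y_l$. Hence the root of
the $k$th element equals $m$ with probability $p_D(m)$. Now sum over $k$.
\end{proof}

\subsection{Evanescent causal sets}

\begin{definition}
A causal set is \emph{evanescent} if $s_n(m)\to0$ for every minimal element
$m$.
\end{definition}

This property depends only on the isomorphism type, and it passes to infinite
down-sets.

\begin{definition}
A \emph{covariant growth process} is a random partial order $\prec$ on
$\N=\{1,2,\dots\}$ such that $i\prec j$ implies $i<j$, and such that, for every
$n$, any two isomorphic orders of this kind on $[n]=\{1,\dots,n\}$ are equally
likely to be the restriction of $\prec$.
\end{definition}

\begin{proposition}\label{prop:evan}
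{\rm(i)} An evanescent causal set carries no order-invariant measure.

{\rm(ii)} The causal set produced by a covariant growth process is almost
surely either an antichain or not evanescent.
\end{proposition}

\begin{proof}
(i) Under an order-invariant measure,
$\Prob(z_1=m)=\E\,p_{\{z_1,\dots,z_n\}}(m)\le s_n(m)$ for all $n$. These
probabilities cannot all vanish.

(ii) Let $D$ be a finite poset and $m$ a minimal element of $D$. Let $Y_m$ be
the minimum of $1$ and of the values $T(z)$, $z>m$. We claim that
\begin{equation}\label{eq:square}
\Prob_D(Y_m\le t)\le(t\rho_D(m))^2,\qquad 0<t<1.
\end{equation}
Let $\Prob'$ and $\E'$ refer to the uniform distribution on
$\OO(D\setminus m)$. Integrating out $T(m)$ shows that $\E'Y_m=1/\rho_D(m)$ and
$$
\Prob_D(Y_m\le t)=\rho_D(m)\,\E'[Y_m;\,Y_m\le t]\le t\rho_D(m)(1-G(t)),
$$
where $G(s)=\Prob'(Y_m>s)$. Since $Y_m$ is a concave function of $T$, the
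function $G$ is log-concave by the Brunn--Minkowski inequality. As $G(0)=1$, we
have $G(s)\le G(t)^{s/t}$ for $s\ge t$. If $G(t)<1$, this gives
$$
\E'Y_m\le t+\frac{t\,G(t)}{\log(1/G(t))}\le\frac t{1-G(t)}\,.
$$
Thus $1-G(t)\le t\rho_D(m)$, and \eqref{eq:square} follows.

Let $E(k,\eps,n)$ be the event that there are $i\prec j\le k$ with $i$ minimal
and $p_{[n]}(i)<\eps$. Take $n>2k$ and condition on the isomorphism type $D$ of
$([n],\prec)$. By covariance, the order on $[n]$ is then obtained from a
uniform linear extension of $D$. Put $t=2k/n$. The event $|D_t|\ge k$ is
independent of the extension, and has probability at least $1/2$ by Chebyshev's
inequality. If it occurs together with $E(k,\eps,n)$, then $Y_m\le t$ for some
$m$ with $p_D(m)<\eps$. So the conditional probability of $E(k,\eps,n)$ is at
most
$$
2\sum_{m:\ p_D(m)<\eps}(2k\,p_D(m))^2\le8k^2\eps.
$$
If $(\N,\prec)$ is evanescent and is not an antichain, then there is $k$ such
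that, for every $\eps$, the event $E(k,\eps,n)$ occurs for all large $n$. By
Fatou's lemma this has probability $0$.
\end{proof}

\section{The Poisson causal set}\label{sect3}

\subsection{The cones and the main theorem}

Fix $d\ge2$. We consider an open cone $C\subset\R^d$, a function $N$ on its
closure, a vector $\ee\in C$, and a linear group $\Ga$, of one of two kinds.

\begin{itemize}
\item The \emph{Minkowski cone}: $C=\{(x_0,x'):x_0>|x'|\}$,
$N(x)=(x_0^2-|x'|^2)^{1/2}$, $\ee=(1,0,\dots,0)$, and $\Ga$ is the identity
component of the Lorentz group.

\item The \emph{orthant}: $C=(0,\infty)^d$, $N(x)=(x_1\cdots x_d)^{1/d}$,
$\ee=(1,\dots,1)$, and $\Ga$ consists of the positive diagonal matrices of
determinant $1$.
\end{itemize}

For $d=2$ the two are linearly equivalent. In both cases $C$ is self-dual for
the standard inner product. The group $\Ga$ is unimodular and closed under
transposition. It preserves $C$, $N$, and Lebesgue measure, and acts
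transitively, with compact stabilizers, on $\Sigma=\{x\in C:N(x)=1\}$.

Write $x<y$ if $y-x\in C$, and $x\le y$ if $x<y$ or $x=y$. For $x\in C$ put
$$
V(x)=\vol\{y:0<y<x\}=\mathrm{const}\cdot N(x)^d.
$$
By a \emph{sector} we mean the union $\Theta$ of the open rays through a
compact subset of $\Sigma$ with nonempty interior. By homogeneity,
\begin{equation}\label{eq:sector}
\vol\{x\in\Theta:V(x)\le s\}=v_\Theta\,s,\qquad 0<v_\Theta<\infty.
\end{equation}
A sector has infinitely many disjoint images under $\Ga$, so that
\begin{equation}\label{eq:infinite}
\vol\{x\in C:V(x)\le s\}=\infty,\qquad s>0.
\end{equation}

{}From now on $P$ is the Poisson process of intensity $1$ in $C$ with the order
$<$. Almost surely it is a causal set.

\begin{theorem}\label{thm:main}
The Poisson causal set $P$ is almost surely evanescent.
\end{theorem}

The proof is completed in Section \ref{sect5.3}. Together with Proposition
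\ref{prop:evan}, the theorem gives the following.

\begin{corollary}\label{cor:main}
Almost surely $P$ carries no order-invariant measure. The isomorphism type of
$P$ and the isomorphism type of the causal set produced by any covariant growth
process have mutually singular laws.
\end{corollary}

\begin{remark}\label{rem:torus}
Replace $C$ by the flat space-time $(0,\infty)\times(\R/\mathbb Z)^{d-1}$. Then
every Poisson point is incomparable with only finitely many others. There is no
infinite antichain, so an order-invariant measure exists by \cite{BL12}. Thus
the obstacle in Theorem \ref{thm:main} is global.
\end{remark}

\subsection{Mass transport}

For a down-set $Q\subseteq P$, finite or not, put
$$
\rho_Q(m)=\sup\{\rho_D(m):D\subseteq Q\text{ is a stem}\}.
$$
For finite $Q$ this agrees with the earlier notation by Lemma \ref{lem:mono},
and the rates add up to $|Q|$. For invariant $Q$ the same identity holds on
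average in each sector.

\begin{proposition}\label{prop:transport}
Let $n$ be fixed. Let $Q$ be a down-set of $P$ that depends on $P$ measurably
and $\Ga$-equivariantly, and assume that $|\down z|\le n$ for all $z\in Q$.
Then for every sector $\Theta$,
$$
\E\sum_{m\in\Theta}\rho_Q(m)=\E\,|Q\cap\Theta|.
$$
\end{proposition}

\begin{proof}
\emph{Step} 1. Almost surely $Q\cap\up z$ is finite for every $z\in P$. Indeed,
for fixed $x\in C$, the formulas for $N$ show that $V(y)\ge c_x|y|$ on $x+C$,
with $c_x>0$. So the expected number of points $y\in P\cap(x+C)$ with
$|\down y|\le n$ is finite. Apply this to $x=\ee/k$, $k=1,2,\dots$\,.

\emph{Step} 2. Fix such a configuration $P$. By Lemma \ref{lem:mono}, the
finite-dimensional marginals of $\Prob_D$ decrease stochastically along the
directed set of stems $D\subseteq Q$. Hence they converge weakly to those of a
law $\Prob_Q$ on $[0,1]^Q$, which is determined by the poset $Q$. We claim that
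the values of $T$ are distinct $\Prob_Q$-almost surely.

Let $z\ne w$ be in $D$. We may assume $w\notin\up z$. Put $U=D\cap\up z$ and
condition on the values of $T$ outside $U$. Let $a$ be the largest value of $T$
strictly below $z$, with $a=0$ if $z$ is minimal. The conditional law is
uniform on a convex body in $\R^U$. Its sections $T(z)=s$ shrink as $s$ runs
over $[a,1]$, and it contains the cone with apex $(1,\dots,1)$ over the section
$T(z)=a$. Therefore the conditional density of $T(z)$ is at most $|U|/(1-a)$.
Next, by Lemma \ref{lem:mono},
$$
\Prob_D(a>1-\eps)\le\Prob_{\down z}(T(z)>1-\eps)\le n\eps.
$$
It follows that
$$
\Prob_D\bigl(|T(z)-T(w)|<\eps^2\bigr)\le\bigl(n+2|Q\cap\up z|\bigr)\eps
$$
uniformly in $D$, which proves the claim.

\emph{Step} 3. Put $F(z,m)=\Prob_Q(\rt(z)=m)$ for $z\in Q$. By Step 2, this is
the limit of $\Prob_D(\rt(z)=m)$. By Step 1, we may pass to the limit in Lemma
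\ref{lem:root}. Thus
$$
\sum_mF(z,m)=1,\qquad\sum_{z\in Q}F(z,m)=\rho_Q(m).
$$
For Borel sets $X,X'\subseteq C$ let
$\mu(X,X')=\E\sum_{z\in Q\cap X}\sum_{m\in X'}F(z,m)$. Invariance gives
$\mu(\Theta,g\Theta)=\mu(g^{-1}\Theta,\Theta)$ for $g\in\Ga$. Integrate this
over the Haar measure of $\Ga$, which is invariant under inversion. The measure
of $\{g:x\in g\Theta\}$ is finite, positive, and independent of $x\in C$. We
obtain $\mu(\Theta,C)=\mu(C,\Theta)$, as required.
\end{proof}

\begin{remark}
Every stem with $n$ elements lies in $Q=\{z:|\down z|\le n\}$, and for this $Q$
one has $\E|Q\cap\Theta|=v_\Theta n$. So the proposition gives
$\E\sum_{m\in\Theta}s_n(m)\le v_\Theta$, which just fails to prove the theorem.
The purpose of the next two sections is to gain an arbitrarily small factor.
\end{remark}

\section{The entropy of tableaux}\label{sect4}

In this section $P_n$ is the Poisson process of intensity $n$ in $\R^d$, and
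$h=n^{1/d}$. The abbreviation \emph{whp} means ``with probability tending to
$1$ as $n\to\infty$''. For a finite set $A$ and a Borel set
$\mathcal T\subseteq\R^A$ we put
$$
\Vol_n\mathcal T=h^{|A|}\vol\mathcal T.
$$
A \emph{domain} is a nonempty bounded open convex subset of $\R^d$.

\subsection{Bricks and the surface tension}

If a finite poset $A$ has height $H$ and width $W$, then
\begin{equation}\label{eq:crude}
H^{-|A|}\le f(A)\le W^{|A|}/|A|!\,.
\end{equation}
For the first inequality, let the elements of rank $j$ take arbitrary values in
$[(j-1)/H,j/H]$. For the second, note that a linear extension can be continued
in at most $W$ ways at each step.

The next lemma is known \cite{Wi85}, \cite{Br92}; we include a short proof.

\begin{lemma}\label{lem:hw}
For every bounded Borel set $B$ there is a constant $\kappa$ such that whp
$P_n\cap B$ has height at most $\kappa h$ and width at most $\kappa n/h$.
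\end{lemma}

\begin{proof}
The cone $C$ lies between two linear images of the orthant. So it suffices to
treat the orthant and the unit cube. The expected number of chains with $k$
elements is $n^k/(k!)^d$, which tends to $0$ for $k=\lceil3h\rceil$.

Cut the cube into $L^d$ equal cells, where $L=\lceil h\rceil$. The cells that
meet an antichain generate a down-set $\Delta\subseteq[L]^d$, and each of them
is the last cell of $\Delta$ on its diagonal. For a given $\Delta$ there are at
most $dL^{d-1}$ such last cells. They contain more than $\kappa'L^{d-1}$ points
with probability at most $\exp((2d-\kappa')L^{d-1})$. There are at most
$4^{L^{d-1}}$ down-sets $\Delta$, because each two-dimensional slice is
described by a lattice path. Take $\kappa'$ large and use the union bound.
\end{proof}

Let $x^\perp\in\R^{d-1}$ denote the orthogonal projection of $x$ to
$\ee^\perp$, written in an orthonormal basis. For both cones,
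\begin{equation}\label{eq:speed}
|x^\perp|<\ee\cdot x,\qquad x\in C.
\end{equation}
For $b>0$ and $K\ge1$ put
$$
R(b,K)=\{x:|\ee\cdot x|\le b/2,\ \|x^\perp\|_\infty\le Kb/2\}.
$$
With $A=P_1\cap R(b,K)$, define
$$
X(b,K)=\log\bigl(b^{|A|}f(A)\bigr),\qquad
a(b,K)=\frac{\E X(b,K)}{\vol R(b,K)}\,,
$$
and set
$$
c=\inf_{K\ge1}\ \limsup_{b\to\infty}\ a(b,K).
$$

\begin{lemma}\label{lem:c}
For fixed $K$, the difference $X(b,K)/\vol R(b,K)-a(b,K)$ tends to $0$ in
probability as $b\to\infty$. The constant $c$ is finite.
\end{lemma}

\begin{proof}
For any point $z\notin A$,
\begin{equation}\label{eq:addone}
\dim A\le\dim(A\cup z)\le(|A|+1)\dim A.
\end{equation}
So adding a point changes $X$ by at most $|\log b|+\log(|A|+1)$. The Poincar\'e
inequality for Poisson processes \cite[Chapter 18]{LP17} states that
$\operatorname{Var}X\le\E\int(X(A\cup z)-X(A))^2dz$. Hence
$\operatorname{Var}X=O(b^d\log^2b)$, which proves the first claim.

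To bound $a(b,K)$ for large $b$, it is now enough to bound $X$ with high
probability. The width estimate and \eqref{eq:crude} give $X(b,1)\le O(b^d)$,
so $c<\infty$. By \eqref{eq:speed}, every chain in $R(b,K)$ lies in one of a
fixed family of translates of $R(b,2)$, whose number depends only on $K$. So
with high probability the height is at most $\kappa b$, with $\kappa$
independent of $K$. By \eqref{eq:crude}, $c\ge-\log\kappa$.
\end{proof}

\begin{definition}
The \emph{surface tension} is $\sigma(p)=c+\log N(p)$, $p\in C$. On the
boundary of $C$ we set $\sigma=-\infty$.
\end{definition}

The Hessian of $\sigma$ is negative definite on $C$; by invariance it suffices
to check this at $\ee$. The gradient $J(p)=\nabla\sigma(p)$ lies in $C$. In
particular, $\sigma$ is concave and nondecreasing.

For each $p\in C$ choose $g_p\in\Ga$ such that
$p\cdot g_px=N(p)\,\ee\cdot x$ for all $x$. A \emph{$p$-brick} of size $s$ and
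shape $K$ is a translate $q$ of $g_pR(s,K)$. On $q$, the function $p\cdot x$
ranges over an interval of length $sN(p)$. Let $I$ be any interval of length
$\lambda sN(p)$. Since $g_p$ preserves order and volume,
\begin{multline}\label{eq:brick}
\log\Vol_n\{\text{tableaux on $P_n\cap q$ with values in $I$}\}\\
=|P_n\cap q|\log(\lambda N(p))+X_q,
\end{multline}
where $X_q$ is distributed as $X(sh,K)$. Note that $\vol R(sh,K)=n\vol q$.

\subsection{Monotone functions}\label{sect4.2}

A function $\psi$ on an open convex set is \emph{monotone} if $x<y$ implies
$\psi(x)\le\psi(y)$. In a basis consisting of vectors from $C$, it is
nondecreasing in each coordinate. Such functions are differentiable almost
everywhere \cite{CC87}. We write $\nabla\psi$ for this pointwise gradient. It
lies in $\overline C$, and it is the limit of the gradients of the
mollifications of $\psi$ at each point of differentiability.

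A uniformly bounded sequence of monotone functions has a subsequence converging
in $L^1_{\rm loc}$ to a monotone function. Indeed, a subsequence converges on a
countable dense set, and then at all continuity points of a monotone extension
of the limit. If monotone functions $v_j$ converge in $L^1_{\rm loc}$ to a
monotone function $\psi$, and $x_j\to x$, then
\begin{equation}\label{eq:squeeze}
\psi(y)\le\liminf v_j(x_j)\le\limsup v_j(x_j)\le\psi(y'),\qquad y<x<y'.
\end{equation}
To see this, compare $v_j(x_j)$ with the averages of $v_j$ over two small
balls, one between $y$ and $x$ and one between $x$ and $y'$.

Let $\psi$ be bounded and monotone on a domain $B$. Integration along chords
with directions in $C$ shows that $\int_B|\nabla\psi|$ is bounded in terms of
$B$ and $\sup|\psi|$. Hence the \emph{entropy}
$$
\Ent_B(\psi)=\int_B\sigma(\nabla\psi(x))\,dx\in[-\infty,\infty)
$$
is well defined, and is bounded above in the same terms.

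\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $B$ be a domain, and let $\varphi$ be a $C^2$ function near $\overline B$
with $\nabla\varphi\in C$ on $\overline B$. Let $\eps>0$ and
$E<\Ent_B(\varphi)$. Then whp
$$
\Vol_n\{\text{tableaux $S$ on $P_n\cap B$ with $|S-\varphi|\le\eps$}\}
\ge e^{nE}.
$$
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. The constants in $O(\eta)$ below depend only on $B$,
$\varphi$, and $\eps$. Choose $K\ge1/\eta$, and then $b$ with
$a(b,K)\ge c-\eta$.

\emph{Step} 1. Take a grid of cubes of small side $l$. Keep the cubes contained
in $B$, and shrink each of them about its center by the factor $1-\eta$. In a
shrunken cube, let $\ell$ be the affine function tangent to $\varphi$ at the
center, and let $p$ be its gradient.

Arrange translates of $R(b/h,K)$ periodically, with period $b/h$ in the
coordinate $\ee\cdot x$ and period $(K+1)b/h$ in each coordinate of $x^\perp$.
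Apply $g_p$, and keep the resulting $p$-bricks that lie in the shrunken cube.
For $l$ small and $n$ large, the bricks from all cubes cover $B$ up to volume
$O(\eta)$. Let $A$ be the set of points of $P_n$ in the bricks, and let
$A'=(P_n\cap B)\setminus A$. Whp $|A'|=O(\eta)n$.

\emph{Step} 2. On each brick $q$ choose any tableau with values in the interval
$\ell(q)$. The resulting function $S$ on $A$ satisfies
$|S-\varphi|=O(l^2)+o(1)$, which we may assume to be at most $\eps/2$. We claim
that $S$ is a tableau.

Let $z<w$ lie in different bricks. Suppose that the bricks belong to the same
cube. By \eqref{eq:speed} they are in different layers, and the layer of $z$ is
the lower one. Hence $S(z)\le S(w)$. If they belong to different cubes, then
$|w-z|\ge\eta l$. Since $\nabla\varphi$ ranges in a compact subset of $C$, we
get $\varphi(w)-\varphi(z)\ge c_1\eta l$ with $c_1=c_1(\varphi)>0$. For $l$
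small and $n$ large this again gives $S(z)\le S(w)$.

The bricks are independent, and $b$ and $K$ are fixed. By \eqref{eq:brick} and
the law of large numbers, whp the set of these tableaux $S$ satisfies
$$
\log\Vol_n\ge n\bigl(\Ent_B(\varphi)-O(\eta)\bigr),
$$
provided $l$ is small.

\emph{Step} 3. Extend $S$ to $w\in A'$ by
$$
S(w)=\max\bigl(\{\varphi(w)-\eps/2\}\cup\{S(z):z\in A,\ z<w\}\bigr).
$$
This is a tableau on $A\cup A'$, still within $\eps/2$ of $\varphi$. Let
$\kappa$ be as in Lemma \ref{lem:hw}, and choose weights
$\tau_w\in[0,\eps/(2\kappa h)]$, $w\in A'$. For $z\in A\cup A'$ let $G(z)$ be
the largest total weight of a chain in $\{w\in A':w\le z\}$. Whp
$0\le G\le\eps/2$ for all choices of weights. Then $S+G$ is a tableau within
$\eps$ of $\varphi$.

List $A\cup A'$ along a linear extension. Each coordinate of $S+G$ equals the
corresponding free variable, $S(z)$ or $\tau_w$, plus a function of the earlier
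variables. So the map $(S|_A,\tau)\mapsto S+G$ is injective and preserves
volume. The weights contribute to $\Vol_n$ the factor
$(\eps/2\kappa)^{|A'|}\ge e^{-O(\eta)n}$. It remains to take $\eta$ small.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $B$ be a domain, let $\psi:B\to[-M,M]$ be monotone, and let
$E>\Ent_B(\psi)$. There is $\delta>0$ with the following property. Whp the
restrictions to $P_n\cap B$ of all monotone functions $v:B\to[-M,M]$ with
$\|v-\psi\|_{L^1(B)}\le\delta$ lie in a Borel set with $\Vol_n\le e^{nE}$.
\end{proposition}

\begin{proof}
Adding $\theta\,\ee\cdot x$, $\theta>0$, to $\psi$ and to all $v$ merely
translates the set of restrictions and changes $M$. By monotone convergence,
the entropy stays below $E$ if $\theta$ is small. So we may assume that
$\nabla\psi\in C$ and that $\sigma(\nabla\psi)$ is bounded below, hence
integrable.

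Fix a small $\eta>0$ and choose $K$ with $\limsup_ba(b,K)<c+\eta$. Almost every
$x\in B$ is a point of differentiability of $\psi$ and a Lebesgue point of
$\sigma(\nabla\psi)$. For such $x$ put $p=\nabla\psi(x)$. If $s$ is small, the
$p$-brick $q$ of size $s$ and shape $K$ centered at $x$ lies in $B$ and has two
properties:
\begin{itemize}
\item $\psi$ maps a neighborhood of $q$ into a compact subset of an open
interval $I$ of length $(1+\eta)sN(p)$;
\item the mean of $\sigma(\nabla\psi)$ over $q$ is at least $\sigma(p)-\eta$.
\end{itemize}
For each $x$ these bricks are homothetic, so Vitali's covering theorem
\cite[Chapter IV, \S3]{Sa37} applies. It yields finitely many disjoint such
bricks $q_i$, with data $p_i$ and $I_i$, that cover $B$ up to volume $\eta$. By
\eqref{eq:squeeze} and compactness of the bricks, there is $\delta>0$ such that
every $v$ in the statement maps each $q_i$ into $I_i$.

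Let $A'$ be the set of points of $P_n\cap B$ outside the bricks. Forget all
order relations except those within one brick or within $A'$. This places the
restrictions of the functions $v$ in a product of polytopes. By
\eqref{eq:brick} and Lemma \ref{lem:c}, whp the bricks contribute to
$\log\Vol_n$ at most
$$
n\sum_i\vol(q_i)\bigl(\sigma(p_i)+3\eta\bigr)
\le n\bigl(\Ent_B(\psi)+O(\eta)\bigr).
$$
Whp $k=|A'|\le2\eta n$. By \eqref{eq:crude} and Lemma \ref{lem:hw}, the set
$A'$ contributes to $\Vol_n$ the factor
$$
(2Mh)^kf(A')\le\frac{(2M\kappa n)^k}{k!}\le e^{O(\eta\log(1/\eta))\,n}.
$$
The implied constants do not depend on $\eta$, so a small $\eta$ gives the
claim.
\end{proof}

\subsection{The number of linear extensions}

The following theorem is not needed for Theorem \ref{thm:main}. For the orthant
and the unit cube, $A_n$ is the random $d$-dimensional order of Winkler
\cite{Wi85}.

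\begin{theorem}\label{thm:count}
Let $B$ be a domain of volume $1$, and let $A_n$ consist of $n$ independent
uniform points of $B$. Then
$$
\frac{(\dim A_n)^{1/n}}{n^{1-1/d}}\longrightarrow e^{\Ent^*-1}
\quad\text{in probability},
$$
where $\Ent^*$, the supremum of $\Ent_B(\psi)$ over monotone
$\psi:B\to[0,1]$, is finite.
\end{theorem}

\begin{proof}
Let $\ell$ be an affine function with gradient in $C$ and $0<\ell<1$ on
$\overline B$. Then $\Ent^*\ge\Ent_B(\ell)>-\infty$, while $\Ent^*<\infty$ by
Section \ref{sect4.2}. We first show that
$n^{-1}\log\Vol_n\OO(P_n\cap B)\to\Ent^*$ in probability.

Every element of $\OO(P_n\cap B)$ extends to a monotone function $B\to[0,1]$,
and these functions form a compact subset of $L^1(B)$. Finitely many
applications of Proposition \ref{prop:upper} give the upper bound.

For the lower bound, assume $0\in B$ and let $\Ent_B(\psi)>-\infty$. For
$0<\lambda<1$ and a sufficiently fine mollification $\widetilde\psi$ of $\psi$,
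put
$$
\varphi(x)=\lambda\widetilde\psi(\lambda x)+(1-\lambda)\ell(x).
$$
Then $0<\varphi<1$ on $\overline B$, and
$\sigma(\nabla\varphi)\ge\sigma((1-\lambda)\nabla\ell)$. By Fatou's lemma, as
the mollification is removed, the lower limit of $\Ent_B(\varphi)$ is at least
$\int_B\sigma(\lambda^2\nabla\psi(\lambda x))\,dx$. This tends to
$\Ent_B(\psi)$ as $\lambda\to1$. Now apply Proposition \ref{prop:lower}.

Finally, one can couple $A_n$ and $P_n\cap B$ so that whp they differ by at
most $n^{2/3}$ points. The theorem follows from \eqref{eq:addone} and
Stirling's formula.
\end{proof}

\section{Degeneration of the bouquet}\label{sect5}

\subsection{Limit profiles}

Let $\MM$ be the space of monotone functions $C\to[0,1]$, modulo null sets,
with the topology of $L^1_{\rm loc}$. It is compact and metrizable. We
represent $u\in\MM$ by its unique version satisfying $u(x)=\sup_{y<x}u(y)$,
which is lower semicontinuous. If monotone functions $v_j$ converge to $u$ and
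$x_j\to x\in C$, then by \eqref{eq:squeeze}
\begin{equation}\label{eq:lsc}
u(x)\le\liminf v_j(x_j).
\end{equation}

The Euler--Lagrange operator of the entropy is
$$
\LL\varphi=-\dv J(\nabla\varphi)
=-\sum_{i,j}(\partial_i\partial_j\sigma)(\nabla\varphi)\,
\partial_i\partial_j\varphi.
$$
It is elliptic wherever $\nabla\varphi\in C$. In the quadrant, for example,
$2\LL\varphi=\varphi_{xx}/\varphi_x^2+\varphi_{yy}/\varphi_y^2$.

A \emph{barrier} is a pair $(B,\varphi)$, where $B$ is a domain with
$\overline B\subset C$, and $\varphi$ is a $C^2$ function near $\overline B$
such that
$$
\varphi<1,\qquad\nabla\varphi\in C,\qquad\LL\varphi>0
\qquad\text{on }\overline B.
$$

\begin{definition}\label{def:S}
Let $\SSS$ be the set of $u\in\MM$ such that:

(S1) $\vol\{u\le t\}\le t$ for $0<t<1$;

(S2) for every barrier $(B,\varphi)$, if $u>\varphi$ on $\partial B$, then
$u\ge\varphi$ on $B$.
\end{definition}

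Let $D$ be a stem of $P_n\cap C$ and let $T\in\OO(D)$. Extend $T$ by the value
$1$ to the other points of $P_n\cap C$. The \emph{profile} of $T$ is
$$
\widehat T(x)=\max\{T(z):z\in P_n\cap C,\ z\le x\},\qquad x\in C,
$$
with $\max\varnothing=0$. It is monotone and agrees with $T$ on $P_n\cap C$.

\begin{theorem}\label{thm:limit}
Let $\mathcal F\subset\MM$ be closed and disjoint from $\SSS$. There is
$\gamma>0$ such that whp, simultaneously for all stems $D$ of $P_n\cap C$ with
$n$ elements,
$$
\Prob_D(\widehat T\in\mathcal F)\le e^{-\gamma n}.
$$
\end{theorem}

Before the proof we record why a violation of (S2) costs entropy.

\begin{lemma}\label{lem:loss}
Let $u\in\MM$ violate {\rm(S2)} for a barrier $(B,\varphi)$, and let
$\psi=u\wedge\varphi$. Then $\Ent_B(\psi)<\Ent_B(\varphi)$.
\end{lemma}

\begin{proof}
By lower semicontinuity, $\xi=\psi-\varphi\le0$ has compact support in $B$. It
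is negative at some $x$, and hence at all $y<x$ close to $x$. So it is negative
on a set of positive measure. Let $\xi_j$ be mollifications of $\xi$, and write
$J=J(\nabla\varphi)$. Mollifications of $\psi$ are monotone and $J\in C$, so
the functions $J\cdot\nabla\xi_j$ are bounded below uniformly in $j$. By
concavity of $\sigma$, Fatou's lemma, and integration by parts,
$$
\Ent_B(\psi)-\Ent_B(\varphi)\le\int_BJ\cdot\nabla\xi
\le\liminf_j\int_BJ\cdot\nabla\xi_j=\int_B\xi\,\LL\varphi<0.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Since $\mathcal F$ is compact, it suffices to prove the estimate with
$\mathcal F$ replaced by a small neighborhood $\UU$ of an arbitrary
$u\notin\SSS$.

\emph{Case} 1: (S1) fails for some $t$. Choose $t<t_1<t_2<1$ and a compact set
$F\subset\{u\le t\}$ of volume greater than $t_2$, consisting of continuity
points of $u$. By \eqref{eq:squeeze}, if $\UU$ is small, then
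$\widehat T\in\UU$ implies $\widehat T<t_1$ on $F$. In that case
$P_n\cap F\subseteq D_{t_1}$. Whp $|P_n\cap F|\ge t_2n$. But $|D_{t_1}|$ is
binomial with parameters $n$ and $t_1$, so it reaches $t_2n$ with exponentially
small probability.

\emph{Case} 2: (S2) fails for a barrier $(B,\varphi)$. Put
$\psi=u\wedge\varphi$. By Lemma \ref{lem:loss} we can choose
$$
\Ent_B(\psi)<E'<E<\Ent_B(\varphi).
$$
Apply Proposition \ref{prop:upper} to $\psi$, $E'$, and $M=\sup_B|\varphi|+1$.
It provides $\delta>0$ and, whp, a Borel set
$\mathcal B'\subset\R^{P_n\cap B}$ with $\Vol_n\mathcal B'\le e^{nE'}$. Choose
$\eps\in(0,1)$ such that
$$
\varphi+\eps<1\text{ on }\overline B,\qquad
u>\varphi+\eps\text{ on }\partial B,\qquad\eps\vol B\le\delta/2.
$$
By \eqref{eq:lsc}, we can choose $\UU$ so that $\widehat T\in\UU$ implies
$$
\widehat T>\varphi+\eps\text{ on }\partial B,\qquad
\|\widehat T-u\|_{L^1(B)}\le\delta/2.
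$$

Let $\mathcal A=\{T\in\OO(D):\widehat T\in\UU\}$. Let $\mathcal B$ be the set
of tableaux $S$ on $P_n\cap B$ with $|S-\varphi|\le\eps$. Given
$T\in\mathcal A$ and $S\in\mathcal B$, replace $T$ by $T\vee S$ and $S$ by
$T\wedge S$ on $D\cap B$, and leave all other coordinates unchanged. Call the
results $T'$ and $S'$.

We claim that $T'\in\OO(D)$. The only inequality that needs checking is
$S(z)\le T(w)$ for $z<w$ with $z\in D\cap B$ and $w\in D\setminus B$. The
segment from $z$ to $w$ meets $\partial B$ at a point $y$, and
$$
S(z)\le\varphi(z)+\eps\le\varphi(y)+\eps<\widehat T(y)\le T(w).
$$

We also claim that $S'\in\mathcal B'$. The formula in Step 3 of Proposition
\ref{prop:lower}, with $\eps$ in place of $\eps/2$, extends $S$ to a monotone
function $\widehat S$ on $B$ with $|\widehat S-\varphi|\le\eps$. Outside $D$ we
have $T=1>S$. So $S'$ is the restriction of the monotone function
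$\widehat T\wedge\widehat S$, whose distance to $\psi$ in $L^1(B)$ is at most
$\delta$.

Fix the coordinates of $T$ outside $B$ and those of $S$ outside $D$. Apply
\eqref{eq:AD} in $\R^{D\cap B}$ to the indicators of the corresponding sections
of $\mathcal A$, $\mathcal B$, $\OO(D)$, and $\mathcal B'$. Integrating over
the fixed coordinates, we get
$$
\vol\mathcal A\cdot\vol\mathcal B\le\vol\OO(D)\cdot\vol\mathcal B'.
$$
Therefore
$\Prob_D(\widehat T\in\UU)\le\Vol_n\mathcal B'/\Vol_n\mathcal B$. The
right-hand side does not involve $D$. By Proposition \ref{prop:lower}, whp it
is at most $e^{-n(E-E')}$.
\end{proof}

\subsection{Limit profiles at low levels}

For $0<t<1$ put
$$
\om(t)=t^{-1}\sup\{V(x):u\in\SSS,\ x\in C,\ u(x)\le t\},
$$
with $\sup\varnothing=0$. If $u(x)\le t$, then $u\le t$ below $x$, so
$V(x)\le t$ by (S1). Thus $\om\le1$, and every $u\in\SSS$ is strictly positive.

\begin{theorem}\label{thm:apex}
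$\om(t)\to0$ as $t\to+0$.
\end{theorem}

We need two lemmas. Part (ii) of the first one is what remains, in the limit,
of the dilation invariance of the bouquet.

\begin{lemma}\label{lem:S}
{\rm(i)} The set $\SSS$ is closed in $\MM$.

{\rm(ii)} If $u\in\SSS$, $0<s\le1$, and $g\in\Ga$, then $\SSS$ contains the
function
$$
u^{s,g}(x)=\min\bigl(1,\ s^{-1}u(s^{1/d}gx)\bigr).
$$

{\rm(iii)} $\LL(\lambda V)=0$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
(i) Let $u_j\to u$ with $u_j\in\SSS$. For $t<t'<1$, Fatou's lemma gives
$\vol\{u\le t\}\le t'$, whence (S1). If $u>\varphi$ on $\partial B$, then by
\eqref{eq:lsc} the same holds for $u_j$ with large $j$. So $u\ge\varphi$ almost
everywhere on $B$. By monotonicity of $u$ and continuity of $\varphi$, this
holds everywhere on $B$.

(ii) The map $x\mapsto s^{1/d}gx$ multiplies volumes by $s$, which gives (S1).
We have $J(\lambda g^{\mathsf T}p)=\lambda^{-1}g^{-1}J(p)$. So for
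$\widetilde\varphi(x)=s^{-1}\varphi(s^{1/d}gx)$ we get
$\LL\widetilde\varphi(x)=s\,(\LL\varphi)(s^{1/d}gx)$. Hence a barrier that
violates (S2) for $u^{s,g}$ would give a barrier that violates (S2) for $u$.

(iii) For both cones one checks directly that $J(J(x))=x$. Since
$\nabla V=d\,V(x)J(x)$, the field $J(\lambda\nabla V)$ is a constant multiple
of $x/V(x)$. Its divergence vanishes because $V$ is homogeneous of degree $d$.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $u\in\SSS$, $\lambda>0$, and $\Omega=\{x\in C:\lambda V(x)<1\}$. If
$u\ge\lambda V$ on $\Omega$, then $u>\lambda V$ on $\Omega$.
\end{lemma}

\begin{proof}
This is Hopf's argument, see \cite[\S3.2]{GT83}. The set
$F=\{x\in\Omega:u(x)=\lambda V(x)\}$ is closed in $\Omega$ by lower
semicontinuity. It is not all of $\Omega$, because of (S1) and
\eqref{eq:infinite}. Suppose that it is nonempty. Since $\Omega$ is connected,
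there is a closed ball $B_0\subset\Omega$, with center $y$ and radius $r$, that
meets $F$ in a single point $x_1\in\partial B_0$.

Let $B$ be an open ball centered at $x_1$ whose closure lies in
$\Omega\setminus\{y\}$. Put
$$
\chi(x)=e^{-\alpha|x-y|^2}-e^{-\alpha r^2},\qquad
\varphi=\lambda V+\eps\chi.
$$
By Lemma \ref{lem:S} (iii), $\LL\varphi=\eps\LL_0\chi+O(\eps^2)$ on
$\overline B$. Here $\LL_0$ is a linear uniformly elliptic operator with
bounded coefficients and no term of order zero. So
$$
\LL_0\chi\ge e^{-\alpha|x-y|^2}(c_1\alpha^2-c_2\alpha),\qquad c_1>0.
$$
Thus $(B,\varphi)$ is a barrier if $\alpha$ is large and then $\eps$ is small.

On the compact set $\partial B\cap B_0$ the function $u-\lambda V$ has a
positive minimum, and on $\partial B\setminus B_0$ we have $\chi<0$. So for
small $\eps$ we have $u>\varphi$ on $\partial B$, while $u(x_1)=\varphi(x_1)$.
Adding a small positive constant to $\varphi$ contradicts (S2).
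\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apex}]
By Lemma \ref{lem:S} (ii), $\om(st)\le\om(t)$ for $0<s\le1$. So $\om(t)$
decreases to a limit $\om_0$ as $t\to+0$. Suppose that $\om_0>0$. Choose
$t_j\to0$, $u_j\in\SSS$, and $x_j\in C$ with $u_j(x_j)\le t_j$ and
$V(x_j)/t_j\to\om_0$.

Write $x_j=(2t_j)^{1/d}g_jy_j$, where $g_j\in\Ga$ and $y_j$ is a multiple of
$\ee$. Then $y_j$ converges to a point $y$ with $V(y)=\om_0/2$. The functions
$v_j=u_j^{2t_j,g_j}$ lie in $\SSS$ and satisfy $v_j(y_j)\le1/2$. By the
definition and monotonicity of $\om$, they also satisfy
$$
v_j\ge\min\bigl(1,\ V/\om(2t_j)\bigr).
$$
Let $u\in\SSS$ be a subsequential limit. Then $u\ge\min(1,V/\om_0)$ almost
everywhere, and hence everywhere by monotonicity. By \eqref{eq:lsc},
$u(y)\le1/2=V(y)/\om_0$. This contradicts Lemma \ref{lem:hopf} with
$\lambda=1/\om_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect5.3}

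Fix a sector $\Theta$ and $\eps\in(0,1)$. By Theorem \ref{thm:apex}, there is
$t\in(0,1)$ with $\om(t)<\eps$. Let $Q_n$ be the set of points $z\in P$ for
which there is a stem $D\ni z$ such that
$$
|D|=n,\qquad\Prob_D(T(z)\le t)>n^{-2}.
$$
This is a down-set, it is defined in terms of the order alone, and
$|\down z|\le n$ on it. So Proposition \ref{prop:transport} applies to $Q_n$.

\emph{Step} 1. Let $D$ be any stem with $n$ elements. By the union bound,
$\Prob_D(D_t\not\subseteq Q_n)\le1/n$. Always $\rho_{D_t}(m)\le n$. Hence
\eqref{eq:mart} gives $tn\,p_D(m)\le\rho_{Q_n}(m)+1$, and therefore
\begin{equation}\label{eq:sn}
s_n(m)\le\frac{\rho_{Q_n}(m)+1}{tn}\,.
\end{equation}

\emph{Step} 2. Fix $x\in C$ with $V(x)=\eps t$. We claim that whp no point of
$Q_n$ lies above $hx$, where $h=n^{1/d}$.

The set $\mathcal F=\{u\in\MM:u(x)\le t\}$ is closed by \eqref{eq:lsc}, and it
is disjoint from $\SSS$ because $\om(t)<\eps$. The process $h^{-1}P$ has the
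same law as $P_n\cap C$. In this rescaled picture, if $T(z)\le t$ for some
$z>x$, then $\widehat T\in\mathcal F$. Since $e^{-\gamma n}\le n^{-2}$ for
large $n$, the claim follows from Theorem \ref{thm:limit}.

\emph{Step} 3. We show that
\begin{equation}\label{eq:Qn}
\E\,|Q_n\cap\Theta|\le2\eps t\,v_\Theta\,n+o(n).
\end{equation}
Split $\Theta$ into three parts according to the value of $V$. By
\eqref{eq:sector}, the part $V<2\eps tn$ contributes at most
$2\eps t\,v_\Theta n$.

The part $2\eps tn\le V\le2n$ equals $hF$, where $F$ is a compact set
independent of $n$. Every point of $F$ lies above the point of its own ray at
which $V=\eps t$. So $F$ is covered by finitely many open cones $x+C$ with
$V(x)=\eps t$. By Step 2, whp $Q_n\cap hF$ is empty. Since
$\E|P\cap hF|^2=O(n^2)$, this part contributes $o(n)$ by the Cauchy--Schwarz
inequality.

A point of $Q_n$ has fewer than $n$ points strictly below it. By the Mecke
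formula \cite[Chapter 4]{LP17} and \eqref{eq:sector}, the part $V>2n$
contributes at most
$$
v_\Theta\int_{2n}^\infty e^{-s}\sum_{k<n}\frac{s^k}{k!}\,ds=o(1).
$$
This proves \eqref{eq:Qn}.

\emph{Step} 4. The expected number of minimal elements in $\Theta$ is
$v_\Theta\int_0^\infty e^{-s}ds=v_\Theta$. Combining \eqref{eq:sn}, Proposition
\ref{prop:transport}, and \eqref{eq:Qn}, we get
$$
\E\sum_{m\in\Theta}s_n(m)\le\frac{\E|Q_n\cap\Theta|+v_\Theta}{tn}
\le2\eps v_\Theta+o(1).
$$
The sequence $s_n(m)$ is nonincreasing, and $\eps$ is arbitrary. Hence almost
surely $s_n(m)\to0$ for all minimal $m\in\Theta$. Countably many sectors cover
$C$, and the theorem follows. \qed

\begin{thebibliography}{BLMS87}

\bibitem[Ai26]{Ai26}
M.~Aires, {\it Proof of the Kahn Saks conjecture\/}. arXiv:2609.30895.

\bibitem[AK25]{AK25}
M.~Aires and J.~Kahn, {\it Balancing extensions in posets of large width\/}.
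arXiv:2509.11549.

\bibitem[BS01]{BS01}
I.~Benjamini and O.~Schramm, {\it Percolation in the hyperbolic plane\/}.
J. Amer. Math. Soc. {\bf14} (2001), 487--507.

\bibitem[BBS99]{BBS99}
B.~Bollob\'as, G.~Brightwell, and A.~Sidorenko, {\it Geometrical techniques for
estimating numbers of linear extensions\/}. European J. Combin. {\bf20} (1999),
329--335.

\bibitem[BHS09]{BHS09}
L.~Bombelli, J.~Henson, and R.~D.~Sorkin, {\it Discreteness without symmetry
breaking: a theorem\/}. Modern Phys. Lett. A {\bf24} (2009), 2579--2587.

\bibitem[BLMS87]{BLMS87}
L.~Bombelli, J.~Lee, D.~Meyer, and R.~D.~Sorkin, {\it Space-time as a causal
set\/}. Phys. Rev. Lett. {\bf59} (1987), 521--524.

\bibitem[BO13]{BO13}
A.~Borodin and G.~Olshanski, {\it The Young bouquet and its boundary\/}.
Mosc. Math. J. {\bf13} (2013), 193--232.

\bibitem[Br92]{Br92}
G.~Brightwell, {\it Random $k$-dimensional orders: width and number of linear
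extensions\/}. Order {\bf9} (1992), 333--342.

\bibitem[BG10]{BG10}
G.~Brightwell and N.~Georgiou, {\it Continuum limits for classical sequential
growth models\/}. Random Structures Algorithms {\bf36} (2010), 218--250.

\bibitem[BL11]{BL11}
G.~Brightwell and M.~Luczak, {\it Order-invariant measures on causal sets\/}.
Ann. Appl. Probab. {\bf21} (2011), 1493--1536.

\bibitem[BL12]{BL12}
G.~Brightwell and M.~Luczak, {\it Order-invariant measures on fixed causal
sets\/}. Combin. Probab. Comput. {\bf21} (2012), 330--357; arXiv:0901.0242.

\bibitem[BL16]{BL16}
G.~Brightwell and M.~Luczak, {\it The mathematics of causal sets\/}. In: Recent
Trends in Combinatorics, IMA Vol. Math. Appl. {\bf159}, Springer, 2016,
369--392.

\bibitem[CC87]{CC87}
Y.~Chabrillac and J.-P.~Crouzeix, {\it Continuity and differentiability
properties of monotone real functions of several real variables\/}. Math.
Programming Stud. {\bf30} (1987), 1--16.

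\bibitem[CKP01]{CKP01}
H.~Cohn, R.~Kenyon, and J.~Propp, {\it A variational principle for domino
tilings\/}. J. Amer. Math. Soc. {\bf14} (2001), 297--346.

\bibitem[DZ95]{DZ95}
J.-D.~Deuschel and O.~Zeitouni, {\it Limiting curves for i.i.d.\ records\/}.
Ann. Probab. {\bf23} (1995), 852--878.

\bibitem[Fi84]{Fi84}
P.~C.~Fishburn, {\it A correlational inequality for linear extensions of a
poset\/}. Order {\bf1} (1984), 127--137.

\bibitem[GT83]{GT83}
D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic partial differential equations of
second order\/}. Second edition, Springer, 1983.

\bibitem[KR80]{KR80}
S.~Karlin and Y.~Rinott, {\it Classes of orderings of measures and related
correlation inequalities. I\/}. J. Multivariate Anal. {\bf10} (1980), 467--498.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose, {\it Lectures on the Poisson process\/}. Cambridge
Univ. Press, 2017.

\bibitem[MPT22]{MPT22}
A.~H.~Morales, I.~Pak, and M.~Tassy, {\it Asymptotics for the number of
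standard tableaux of skew shape and for weighted lozenge tilings\/}. Combin.
Probab. Comput. {\bf31} (2022), 550--573.

\bibitem[RS00]{RS00}
D.~P.~Rideout and R.~D.~Sorkin, {\it Classical sequential growth dynamics for
causal sets\/}. Phys. Rev. D {\bf61} (2000), 024002.

\bibitem[Sa37]{Sa37}
S.~Saks, {\it Theory of the integral\/}. Second edition, Warsaw, 1937.

\bibitem[Sh82]{Sh82}
L.~A.~Shepp, {\it The XYZ conjecture and the FKG inequality\/}. Ann. Probab.
{\bf10} (1982), 824--827.

\bibitem[St86]{St86}
R.~P.~Stanley, {\it Two poset polytopes\/}. Discrete Comput. Geom. {\bf1}
(1986), 9--23.

\bibitem[St09]{St09}
R.~P.~Stanley, {\it Promotion and evacuation\/}. Electron. J. Combin. {\bf16}
(2009), no.~2, Paper R9.

\bibitem[Tho64]{Tho64}
E.~Thoma, {\it Die unzerlegbaren, positiv-definiten Klassenfunktionen der
abz\"ahlbar unendlichen, symmetrischen Gruppe\/}. Math. Z. {\bf85} (1964),
40--61.

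\bibitem[VK81]{VK81}
A.~M.~Vershik and S.~V.~Kerov, {\it Asymptotic theory of characters of the
symmetric group\/}. Funct. Anal. Appl. {\bf15} (1981), 246--255.

\bibitem[Wi85]{Wi85}
P.~Winkler, {\it Random orders\/}. Order {\bf1} (1985), 317--331.

\end{thebibliography}
\end{document}
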